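\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,hyperref}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\B}{\mathds B}
\newcommand{\LL}{\mathscr L}
\newcommand{\EE}{\mathscr E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Stable-driven SDEs in high dimension]{\bfseries Mixing times of stable-driven SDEs for heavy-tailed distributions in high dimension}
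\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic differential equations (SDEs) driven by $\alpha$-stable noise have been proposed for sampling from heavy-tailed distributions, because they can be exponentially ergodic when the Langevin diffusion is not. We determine their mixing time, up to factors polynomial in the dimension, for a class of polynomially tailed targets with no symmetry or convexity. The answer reveals a curse of dimensionality. For a Student distribution whose condition number is an arbitrary constant larger than one, the relaxation time can be exponential in the dimension $d$, and the mixing time is then polynomial in $1/\varepsilon$ for all accuracies $\varepsilon\ge e^{-cd}$. The latter bound extends to general symmetric L\'evy noises. We also show that simulating the SDE can require exponentially many evaluations of the potential. In the opposite direction, we give an SDE with additive Brownian noise and an explicit, local, globally Lipschitz drift which mixes for the same Student distributions in time $\mathrm{poly}(d)\log(1/\varepsilon)$.
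\end{abstract}
\maketitle

\section{Introduction}\label{section1}

Let $d\ge2$, and consider the problem of sampling from a probability measure
\[
\mu(dx)=\rho(x)\,dx,\qquad \rho=e^{-V},
\]
on $\R^d$, where the normalising constant has been absorbed into $V$. The classical tool is the Langevin SDE
\begin{equation}\label{Langevin}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
If $\rho$ decays only polynomially, then \eqref{Langevin} is not exponentially ergodic \cite{RT}. This led \c{S}im\c{s}ekli \cite{Si} (see also \cite{ElK,NSR}) to replace the Brownian motion by a noise with heavy tails. In the rotationally invariant version of this method, one runs
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is the L\'evy process with generator $-(-\Delta)^{\alpha/2}$, $\alpha\in(0,2)$, and $b$ is the fractional drift
\begin{equation}\label{drift}
b(x)=-C_{d,2-\alpha}\,e^{V(x)}\int_{\R^d}\frac{e^{-V(y)}\nabla V(y)}{|x-y|^{d-2+\alpha}}\,dy,\qquad
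C_{d,2-\alpha}=\frac{\Gamma((d+\alpha-2)/2)}{2^{2-\alpha}\pi^{d/2}\Gamma(1-\alpha/2)}.
\end{equation}

Huang, Majka and Wang \cite{HMW} proved that \eqref{SDE} is well posed and exponentially ergodic for a class of radial targets with $\rho(x)=O(|x|^{-d-\alpha})$. Multiplicative stable noise was treated in \cite{ZZ}, and other L\'evy noises in \cite{Oe,BL}. He, Mousavi-Hosseini, Balasubramanian and Erdogdu \cite{HMBE} formulated the benefit as a separation. On Cauchy-type targets, \eqref{Langevin} and the Gaussian proximal sampler need time polynomial in $1/\varepsilon$ to reach accuracy $\varepsilon$, whereas a stable proximal sampler needs $O(\log(1/\varepsilon))$ steps under the fractional Poincar\'e inequality of Wang and Wang \cite{WW}.

These results do not tell us whether the method is efficient. The rate in \cite{HMW} is not explicit, and the fractional Poincar\'e constant enters \cite{HMBE} as a parameter. Moreover, \eqref{drift} is a $d$-dimensional integral, and the discretisation of \eqref{SDE} was left open in \cite{HMW}. For other heavy-tailed samplers, mixing bounds which are polynomial in $d$ are known under convexity assumptions \cite{CDV,MFY}. We therefore ask how fast \eqref{SDE} mixes in high dimension, whether it can be simulated at polynomial cost, and whether heavy-tailed noise is needed for exponential convergence at all.

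Write $\jb x=(1+|x|^2)^{1/2}$. Let $\B(x,r)$ be the closed Euclidean ball, $\B_r=\B(0,r)$, and let $\omega$ be the area of the unit sphere. We work under the following condition, which requires neither symmetry nor convexity.

\medskip
\noindent{\bf Assumption (A)} {\it $V\in C^1(\R^d)$, $\nabla V$ is locally Lipschitz continuous, and there is $L\ge d$ such that}
\[
|\nabla V(x)|\le L/\jb x\quad\text{\it for all }x\in\R^d,\qquad \mu(\B_L)\ge1/2 .
\]

Let $(P_t)_{t\ge0}$ be the semigroup of \eqref{SDE}, and $\|\mu_1-\mu_2\|_{\TV}=\sup_A|\mu_1(A)-\mu_2(A)|$. The mixing time from a warm start and the relaxation time are
\begin{gather*}
\tau(\varepsilon)=\inf\{t\ge1:D(t)\le\varepsilon\},\qquad\text{where}\quad D(t)=\sup_{\mu_0\le2\mu}\|\mu_0P_t-\mu\|_{\TV},\\
\tau_2=\inf\{t\ge1:\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le1/2\}.
\end{gather*}
Both are governed by one quantity. A jump of $Z$, conditioned to be longer than $r$, has density
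\[
\pi_r(x)=\frac{\alpha r^\alpha}{\omega|x|^{d+\alpha}}\I_{\{|x|>r\}} .
\]
We measure the part of the tail of $\mu$ which this density fails to dominate:
\[
\Theta(r)=\mu\{x:|x|>r,\ \rho(x)>\pi_r(x)\},\qquad r(\varepsilon)=\inf\{r\ge1:\Theta(r)\le\varepsilon\},\quad\varepsilon\ge0 .
\]
The function $\Theta$ is non-increasing, and $\inf\emptyset=\infty$. Our main result reads as follows.

\begin{theorem}\label{main}
Suppose that Assumption {\rm(A)} holds. Then \eqref{SDE} with the drift \eqref{drift} has a unique non-explosive strong solution from every initial point, and $\mu$ is invariant. Put $\Lambda=C_0L^9$, where $C_0$ is a sufficiently large constant depending only on $\alpha$. For all $r,t\ge1$,
\begin{itemize}
\item[{\rm(i)}] $D(t)\le2\Theta(r)+\exp(-t/(\Lambda r^\alpha))$;
\item[{\rm(ii)}] if $t\le r^\alpha/\Lambda$ and $\mu_0=\mu(\,\cdot\,|\,\B_L)$, then $\|\mu_0P_t-\mu\|_{\TV}\ge\Theta(r)/44$.
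\end{itemize}
Moreover, for all $\varepsilon\in(0,1/2)$,
\begin{equation}\label{e:times}
\Lambda^{-1}r(44\varepsilon)^\alpha\le\tau(\varepsilon)\le\Lambda\, r(\varepsilon/4)^\alpha\log(2/\varepsilon),
\qquad
\Lambda^{-1}r(0)^\alpha\le\tau_2\le\Lambda\, r(0)^\alpha .
\end{equation}
\end{theorem}

We have $r(0)<\infty$ if and only if $\rho(x)=O(|x|^{-d-\alpha})$. Hence, under (A), the tail condition of \cite{HMW} is necessary and sufficient for exponential convergence in $L^2(\mu)$. However, $r(0)$ is exponentially large for very simple targets. For $\nu>0$ consider
\begin{equation}\label{Student}
\rho(x)\propto(1+\|x\|^2)^{-(d+\nu)/2},
\end{equation}
where $\|\cdot\|$ is a norm of class $C^2$ away from the origin, scaled so that $\min_{|x|=1}\|x\|=1$. Put
\[
\kappa=\max_{|x|=1}\|x\|,\qquad \mathrm v=\mathrm{vol}(\B_1)/\mathrm{vol}\{x:\|x\|\le1\}\ge1 .
\]
When $d$ is even, $\kappa>1$ and $P$ is an orthogonal projection of rank $d/2$, let $\mu_P$ be the multivariate Student distribution \eqref{Student} with $\|x\|^2=|Px|^2+\kappa^2|x-Px|^2$. In this case $\mathrm v=\kappa^{d/2}$.

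\begin{corollary}\label{cor}
{\rm(i)} For the target \eqref{Student} with $\nu\ge\alpha$, there are $c,C>0$ depending only on $\alpha,\nu$ such that
\[
c\,(\kappa d)^{-9}\,\mathrm v^{\alpha/\nu}\le\tau_2\le C(\kappa d)^{10}\,\mathrm v^{\alpha/\nu}.
\]
{\rm(ii)} For the target $\mu_P$ with any $\nu>0$, there are $c,C>0$ depending only on $\alpha,\nu,\kappa$ such that
\[
c\,d^{-3}\varepsilon^{-\alpha/\nu}\le\tau(\varepsilon)\le Cd^{11}\varepsilon^{-\alpha/\nu}\qquad\text{whenever }e^{-cd}\le\varepsilon\le c .
\]
\end{corollary}

Thus, for fixed $\alpha$, $\nu$ and $\kappa>1$, exponential convergence is not visible until the accuracy is exponentially small in $d$. Linear preconditioning does not remove this effect in general. For instance, the smallest ellipsoid containing the unit ball of $\ell^4$ is $\B_{d^{1/4}}$, and so by Stirling's formula $\mathrm v\ge(5/4)^d$ for every linear image of the $\ell^4$-norm when $d$ is large.

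Nor does it help to choose another noise in advance. Let $Z$ be a symmetric pure jump L\'evy process with L\'evy measure $\Pi$, and set
\begin{equation}\label{general}
b=J/\rho,\qquad J(x)=-\frac12\int_{\R^d}\int_0^1z\big(\rho(x-sz)-\rho(x+sz)\big)\,ds\,\Pi(dz).
\end{equation}
The flux $J$ undoes each jump along its own segment, and hence preserves $\mu$. For rotationally invariant stable noise, \eqref{general} is \eqref{drift}. For independent stable coordinates, it is the coordinatewise fractional drift, as in \cite{Si}. Let
\[
h(s)=\int_{\R^d}\big(1\wedge|z|^2/s^2\big)\,\Pi(dz),\qquad s>0 .
\]

\begin{theorem}\label{anynoise}
For all $\alpha\in(0,2)$, $\nu>0$ and $\kappa>1$ there is $c>0$ with the following property. Let $d$ be even, $e^{-cd}\le\varepsilon\le c$, and let $\Pi$ be any symmetric L\'evy measure with $h(s)\le As^{-\alpha}$ for $s\ge1$. If $P$ is a uniformly distributed orthogonal projection of rank $d/2$, then, with probability at least $1-e^{-cd}$, the SDE \eqref{SDE} with the drift \eqref{general} and the target $\mu_P$ satisfies
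\[
\tau(\varepsilon)\ge c\,A^{-1}d^{-2}\varepsilon^{-\alpha/\nu}.
\]
If $\Pi$ is rotationally invariant, then this holds for every $P$.
\end{theorem}

The stable proximal sampler obeys a bound of the same form; see Remark \ref{proximal}. We return to the rotationally invariant stable noise. Theorem \ref{main}(i) shows that \eqref{SDE} mixes in polynomial time whenever $L$ and $r(0)$ are polynomial in $d$, however multimodal the target is. Such a process cannot be cheap to simulate.

\begin{theorem}\label{query}
There are $C=C(\alpha)$, smooth potentials $(V_a)_{|a|=1}$ satisfying {\rm(A)} with $L\le Cd$, and one probability measure $\mu_0$ with $\mu_0(dx)\le2e^{-V_a(x)}dx$ for all $a$, such that the following holds for every $t\ge Cd^{10}$. Suppose that a randomised algorithm evaluates $V_a$ and any of its derivatives at no more than $N$ adaptively chosen points, and that for every $a$ the law of its output is within total variation distance $1/8$ of $\mu_0P_t$. Then $N\ge2^{d-2}-1$.
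\end{theorem}

Our last result shows that exponential convergence at a polynomial rate can be obtained by keeping the Brownian noise in \eqref{Langevin} and changing only the drift.

\medskip
\noindent{\bf Assumption (B)} {\it $d\ge4$, $V\in C^\infty(\R^d)$, and there are $L\ge d$ and $\theta\in(0,1]$ such that}
\[
|\nabla V(x)|\le L/\jb x,\quad \|\nabla^2V(x)\|_{\rm op}\le L/\jb x^2\quad\text{\it for all }x,\qquad x\cdot\nabla V(x)\ge d+\theta\quad\text{\it for }|x|\ge L .
\]

Let $e_1$ be the first coordinate vector. Define the \emph{dipole drift}
\begin{equation}\label{dipole}
u(x)=\Big(\frac{x_1}{\jb x}-\jb x\,\partial_1V(x)\Big)x+\jb x\Big(x\cdot\nabla V(x)-d+\frac1{\jb x^2}\Big)e_1,
\end{equation}
which requires one evaluation of $\nabla V$, and consider
\begin{equation}\label{BSDE}
dY_t=\Big(-\nabla V(Y_t)+\frac{u(Y_t)}{8L}\Big)dt+\sqrt2\,dB_t .
\end{equation}

\begin{theorem}\label{Brownian}
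Under Assumption {\rm(B)}, the drift of \eqref{BSDE} is globally Lipschitz continuous with constant $O(L)$, and $Y$ is exponentially ergodic with invariant measure $\mu$. There is $C=C(\theta)$ such that, if $\mathrm{Law}(Y_0)\le M\mu$, then
\[
\|\mathrm{Law}(Y_t)-\mu\|_{\TV}\le M\sqrt L\,\exp\Big(-\frac{t}{CL^4(1+C_{\rm P})}\Big),\qquad t\ge0 .
\]
Here $C_{\rm P}<\infty$ is the Poincar\'e constant of $\mu(\,\cdot\,|\,\B_{R_1})$, for a radius $R_1=R_1(L,\theta)\le CL^{1+4/\theta}$. If $\rho^{-1/(d-1)}$ is convex, then $C_{\rm P}\le16R_1^2$. In particular, for the target $\mu_P$ the mixing time of \eqref{BSDE} is at most $d^{C'}\log(2/\varepsilon)$, where $C'$ depends only on $\nu$ and $\kappa$.
\end{theorem}

Comparing this with Corollary \ref{cor}(ii), we see that for the same target and all $\varepsilon\ge e^{-cd}$, the dependence on $1/\varepsilon$ is logarithmic for the Brownian SDE \eqref{BSDE} and polynomial for the stable-driven SDE \eqref{SDE}.

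\begin{remark}
The reason for Theorem \ref{main} can be described informally. Mass reaches a region at distance $r$ from the origin in two ways. Local moves need time of order $r^\alpha$ to cross the region. Long jumps from the bulk land with a nearly isotropic intensity, of order $r^{-\alpha}\pi_r$, so they also need time at least $r^\alpha$ to fill a region where $\rho>\pi_r$. In high dimension a mild anisotropy concentrates the tail of $\mu$ on an exponentially small set of directions, and then $\rho>\pi_r$ persists up to exponentially large $r$. The field \eqref{dipole} works differently. Its flow conserves $|x-x_1e_1|^{d-1}\jb x\rho(x)$, and its orbits off the $x_1$-axis are loops through the bulk which follow the shape of the target.
\end{remark}

\begin{remark}
Several ingredients of the proofs are known. The upper bound in Theorem \ref{main} uses a weak Poincar\'e inequality in the sense of \cite{RW} for the Dirichlet form of \cite{WW}, and the lower bounds are conductance arguments, cf.\ \cite{LS}. Theorem \ref{query} combines Theorem \ref{main} with the usual hidden-well construction, cf.\ \cite{MCJFJ}. Divergence-free perturbations of \eqref{Langevin} were studied by Hwang, Hwang-Ma and Sheu, who asked in \cite[Section 4]{HHS} what they achieve when \eqref{Langevin} has no spectral gap. Generating them from antisymmetric matrix fields is standard \cite{MCF}, and we pass from a Lyapunov function to a rate by the method of \cite{BCG}. It is also known that exponential ergodicity can be restored by multiplicative Brownian noise \cite{RS,MX}. The point of Theorem \ref{Brownian} is that the noise is additive, as it is in \eqref{SDE}. That theorem concerns continuous time, and we claim no logarithmic bound for a discretisation. We have not optimised the powers of $L$ and $d$.
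\end{remark}

Section \ref{section2} contains the estimates for the fractional drift and the generator. In Section \ref{section3} we use them to prove Theorems \ref{main}, \ref{anynoise} and \ref{query} and Corollary \ref{cor}. Section \ref{section4}, which can be read independently, proves Theorem \ref{Brownian}.

\section{Estimates for the fractional drift}\label{section2}

In this section and the next, Assumption (A) is in force, $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and $c,C$ are positive constants depending only on $\alpha$ unless stated otherwise. Since $\jb\cdot$ is $1$-Lipschitz, (A) gives
\begin{equation}\label{e:local}
|x'-x|\le\frac{\jb x}{2L}\quad\Longrightarrow\quad |\nabla V(x')|\le\frac{2L}{\jb x}\quad\text{and}\quad e^{-1}\le\frac{\rho(x')}{\rho(x)}\le e .
\end{equation}

\subsection{The case of a general symmetric noise}
Let $\Pi$ be a symmetric L\'evy measure and let $b=J/\rho$ be given by \eqref{general}. For $g\in C_c^\infty(\R^d)$, put
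\[
\LL g(x)=\frac12\int\big(g(x+z)+g(x-z)-2g(x)\big)\,\Pi(dz)+b(x)\cdot\nabla g(x).
\]

\begin{lemma}\label{L:drift}
The drift $b$ is well defined and locally Lipschitz continuous, and $\mu(\LL g)=0$ for all $g\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
By \eqref{e:local}, $\rho(x)\,\mathrm{vol}(\B_{\jb x/(2L)})\le e$. Hence $\rho$ and $|\nabla\rho|$ are $O(\jb x^{-d})$, and their integrals along straight lines are uniformly bounded, as $d\ge2$. Therefore the contribution of $\{|z|>1\}$ to $J$ is bounded and Lipschitz continuous. For $|z|\le1$, the integrand in \eqref{general} and its Lipschitz constant in $x$ are $O(|z|^2)$ on compact sets, because $\nabla\rho$ is locally Lipschitz continuous. This proves the first assertion.

By the symmetry of $\Pi$, the contribution of $\{|z|>\sigma\}$ to $J$ is
\[
J_\sigma(x)=-\int_{\{|z|>\sigma\}}\int_0^1z\rho(x-sz)\,ds\,\Pi(dz).
\]
Since $g(w+z)-g(w)=\int_0^1z\cdot\nabla g(w+sz)\,ds$, the substitution $x=w+sz$ gives
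\[
\int\!\!\int_{\{|z|>\sigma\}}(g(w+z)-g(w))\,\Pi(dz)\,\mu(dw)=-\int J_\sigma\cdot\nabla g\,dx .
\]
Letting $\sigma\to0$ yields $\mu(\LL g)=0$.
\end{proof}

The drift may be very large where $\rho$ is small. The following estimate avoids pointwise bounds on it.

\begin{lemma}\label{L:flux}
Let $g\in C_c^\infty(\R^d)$, and suppose that $0<\sigma\le\jb x/(2L)$ for all $x\in\operatorname{supp}\nabla g$. Then
\[
\|\LL g\|_1\le e\,h(\sigma)\int\big(\sigma^2\|\nabla^2g\|_{\rm op}+\sigma|\nabla g|\big)\,d\mu+2I_\sigma(g),
\]
where
\[
I_\sigma(g)=\int\!\!\int_{\{|z|>\sigma\}}\int_0^1|z\cdot\nabla g(w+sz)|\,ds\,\Pi(dz)\,\mu(dw).
\]
\end{lemma}

\begin{proof}
By the preceding proof, the jumps with $|z|>\sigma$ and the drift $J_\sigma/\rho$ contribute at most $I_\sigma(g)$ each. For $|z|\le\sigma$, Taylor's formula and \eqref{e:local} give
\begin{align*}
\int|g(x+z)+g(x-z)-2g(x)|\,\mu(dx)&\le|z|^2\int_{-1}^1(1-|s|)\int\|\nabla^2g(x)\|_{\rm op}\,\rho(x-sz)\,dx\,ds\\
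&\le e|z|^2\int\|\nabla^2g\|_{\rm op}\,d\mu .
\end{align*}
If $x\in\operatorname{supp}\nabla g$, then $|\nabla\rho|\le e\rho(x)/\sigma$ on $\B(x,\sigma)$ by \eqref{e:local}, and so
\[
|J(x)-J_\sigma(x)|\le\frac{e\rho(x)}{\sigma}\int_{\{|z|\le\sigma\}}|z|^2\,\Pi(dz).
\]
It remains to use $\int_{\{|z|\le\sigma\}}|z|^2\,\Pi(dz)\le\sigma^2h(\sigma)$.
\end{proof}

The innermost integral in $I_\sigma(g)$ is the variation of $g$ along a segment. Hence
\begin{equation}\label{e:var}
\int_0^1|z\cdot\nabla g(w+sz)|\,ds\le\|\nabla g\|_\infty\operatorname{diam}(\operatorname{supp}g).
\end{equation}

\subsection{The case of the rotationally invariant stable noise}\label{sub:stable}
Now let
\[
\Pi(dz)=\frac{\alpha K}{\omega|z|^{d+\alpha}}\,dz,\qquad K=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\Gamma(d/2)\Gamma(1-\alpha/2)},
\]
which is the L\'evy measure of $-(-\Delta)^{\alpha/2}$. We have $cd^{\alpha/2}\le K\le Cd^{\alpha/2}$ and $h(s)=2Ks^{-\alpha}/(2-\alpha)$. The substitution $v=sz$ in \eqref{general} gives
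\[
J(x)=-\frac K\omega\ \mathrm{p.v.}\!\int\frac{v}{|v|^{d+\alpha}}\,\rho(x-v)\,dv .
\]
As $K/\omega=(d+\alpha-2)C_{d,2-\alpha}$, an integration by parts shows that $J/\rho$ is the drift \eqref{drift}.

Fix $R\ge2L$ and put $\ell=R/(8L)$. Define the probability density
\[
k(z)=k_0(\ell\vee|z|)^{-d-\alpha},\qquad k_0=\frac{\ell^\alpha}{\omega(1/d+1/\alpha)},
\]
and let
\[
H=k*(\rho\I_{\B_R}),\qquad S=\{y:|y|>R,\ \rho(y)>H(y)\}.
\]
The function $k*\rho$ will control the rate at which long jumps deliver mass. The next lemma bounds this rate on $S$ with a loss which is only linear in $d$.

\begin{lemma}\label{L:S}
We have $\int_Sk*\rho\,dy\le Cd\,\mu(S)$. Moreover, $\mu(S)\ge\Theta(r)$ for $r=4^{1/\alpha}dR$.
\end{lemma}

\begin{proof}
We first check that $k*k\le Cd\,k$. For $|x|\le\ell$, $k*k(x)\le\sup k=k(x)$. Let $|x|>\ell$. The function $k*k$ is radial and non-increasing in the radius, since $k$ is. The annulus $\{|x|/2\le|z|\le|x|\}$ has volume at least $\omega|x|^d/(2d)$, and $\int_{\{|z|\ge s\}}k\le(\ell/s)^\alpha$ for all $s>0$. Therefore
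\[
k*k(x)\le\frac{2d}{\omega|x|^d}\int_{\{|z|\ge|x|/2\}}k*k\le\frac{4d}{\omega|x|^d}\int_{\{|z|\ge|x|/4\}}k\le\frac{4^{1+\alpha}d\,\ell^\alpha}{\omega|x|^{d+\alpha}}\le Cd\,k(x).
\]
It follows that $k*H\le Cd\,H$. By the definition of $S$, $\rho\le\rho\I_{\B_R}+H+\rho\I_S$, and hence
\[
k*\rho\le(1+Cd)H+k*(\rho\I_S).
\]
Integrating over $S$, where $H<\rho$, we obtain the first assertion.

If $|y|>r$ and $w\in\B_R$, then $|y-w|\ge(1-1/(2d))|y|$. Since $(1-1/(2d))^{-d-2}\le4$ and $k_0\le\alpha\ell^\alpha/\omega$,
\[
H(y)\le4k_0|y|^{-d-\alpha}\le4(\ell/r)^\alpha\pi_r(y)\le\pi_r(y).
\]
Thus $S$ contains the set which defines $\Theta(r)$.
\end{proof}

Choose a smooth function $\chi_d:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1-1/d]$ and to $0$ on $[1,\infty)$, with $|\chi_d'|\le Cd$ and $|\chi_d''|\le Cd^2$. For $|y|>R$, let
\[
s_y=\frac{|y|}{8dL},\qquad \varphi_y(x)=\frac{\chi_d(|x-y|/s_y)}{\mathrm{vol}(\B_{s_y})} .
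\]
These functions vanish on $\B_L$. By \eqref{e:local} and $(1-1/d)^d\ge1/4$,
\begin{equation}\label{e:mass}
\mu(\varphi_y)\ge\mu(\varphi_y^2)/\|\varphi_y\|_\infty\ge\rho(y)/11 .
\end{equation}

\begin{proposition}\label{P:bump}
With $r=4^{1/\alpha}dR$, we have $\int_S\|\LL\varphi_y\|_1\,dy\le CL^9r^{-\alpha}\mu(S)$.
\end{proposition}

\begin{proof}
Fix $|y|>R$. We apply Lemma \ref{L:flux} to $\varphi_y$ with $\sigma=2ds_y=|y|/(4L)\ge2\ell$. We have
\[
\int|\nabla\varphi_y|\,dx\le Cd^2/\sigma,\qquad\int\|\nabla^2\varphi_y\|_{\rm op}\,dx\le Cd^4/\sigma^2,
\]
and $\rho\le e\rho(y)$ on $\B(y,\sigma+s_y)$. So the first term in Lemma \ref{L:flux} is at most $CKd^4\sigma^{-\alpha}\rho(y)$. Next, $I_\sigma(\varphi_y)\le\int|\nabla\varphi_y|F\,dx$, where, by the substitution $v=sz$,
\[
F(x):=\int_{\{|z|>\sigma\}}\int_0^1|z|\rho(x-sz)\,ds\,\Pi(dz)=\frac K\omega\int\frac{\rho(x-v)}{|v|^{d-1}(\sigma\vee|v|)^\alpha}\,dv .
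\]
Let $x\in\B(y,s_y)$. The region $\{|v|\le\sigma\}$ contributes at most $eK\sigma^{1-\alpha}\rho(y)$ to $F(x)$. If $|v|>\sigma$ and $w=x-v$, then $\big||y-w|-|v|\big|\le|v|/(2d)$. In particular $|y-w|\ge\ell$. Distinguishing the cases $|y-w|\le2|y|$ and $|y-w|>2|y|$, we get
\[
|v|^{1-d-\alpha}\le e|y-w|^{1-d-\alpha}\le2e|y|\big(k_0^{-1}k(y-w)+(2|y|)^{-d-\alpha}\big).
\]
Since $\mu(\B_R)\ge1/2$, we also have $k*\rho(y)\ge k_0(2|y|)^{-d-\alpha}/2$. Consequently,
\[
F(x)\le eK\sigma^{1-\alpha}\rho(y)+CK\ell^{-\alpha}|y|\,k*\rho(y).
\]
As $|y|/\sigma=4L$, these bounds give
\[
\|\LL\varphi_y\|_1\le CK\ell^{-\alpha}\big(d^4\rho(y)+d^2L\,k*\rho(y)\big).
\]
Now integrate over $S$, and use Lemma \ref{L:S} together with $d\le L$, $K\le CL$ and $\ell^{-\alpha}\le CL^4r^{-\alpha}$.
\end{proof}

\section{Convergence of the SDE with the fractional drift}\label{section3}

Since $b$ is locally Lipschitz continuous and the noise is additive, \eqref{SDE} can be solved path by path as an ordinary differential equation for $X-Z$. The solution is unique up to its explosion time $\zeta>0$. The first lemma holds for every symmetric $\Pi$.

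\begin{lemma}\label{L:inv}
If $X_0\sim\mu$, then $\zeta=\infty$ almost surely and $X$ is stationary. Moreover,
\begin{equation}\label{e:Dynkin}
\|P_tg-g\|_1\le t\|\LL g\|_1,\qquad g\in C_c^\infty(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\LL$ maps the dense subalgebra $C_c^\infty(\R^d)$ of $C_0(\R^d)$ into $C_0(\R^d)$, satisfies the positive maximum principle, and $\mu(\LL g)=0$ for all $g$ in its domain. Under these conditions, Echeverr\'ia's theorem \cite[Chapter 4, Theorem 9.17]{EK} provides a stationary solution $\tilde X$ of the martingale problem with marginal $\mu$. It has a c\`adl\`ag modification in the one-point compactification of $\R^d$ \cite[Chapter 4, Corollary 3.7]{EK}.

Fix a smooth radial function $\chi$ with $\I_{\B_1}\le\chi\le\I_{\B_2}$, and let $g_n=\chi(\cdot/n)$. Lemma \ref{L:flux} with $\sigma=n/(2L)$ and \eqref{e:var} give $\|\LL g_n\|_1\le Ch(n/(2L))\to0$. By optional stopping and stationarity,
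\[
\tfrac12\,\Pp\Big(\sup_{s\le t}\big(1-g_n(\tilde X_s)\big)>\tfrac12\Big)\le\mu(1-g_n)+t\|\LL g_n\|_1\to0 .
\]
Thus $\tilde X$ is c\`adl\`ag in $\R^d$. A c\`adl\`ag solution of the martingale problem is a weak solution of \eqref{SDE} (see \cite{Ku}), so $\tilde X$ has the same law as $X$ by pathwise uniqueness. Finally, \eqref{e:Dynkin} follows from $P_tg-g=\int_0^tP_s\LL g\,ds$ and the invariance of $\mu$.
\end{proof}

In the next two lemmas and in the proof of Theorem \ref{main}, $\Pi$ is as in Subsection \ref{sub:stable}. Let
\[
\EE(f)=\frac12\int\!\!\int(f(x+z)-f(x))^2\,\Pi(dz)\,\mu(dx)\in[0,\infty].
\]

\begin{lemma}\label{L:energy}
The solution of \eqref{SDE} is non-explosive from every initial point, and
\[
\|f\|_2^2-\|P_tf\|_2^2\ge2\int_0^t\EE(P_sf)\,ds,\qquad f\in C_b(\R^d).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:inv}, $\Pp^x(\zeta<\infty)=0$ for Lebesgue almost every $x$. Let $T_n$ be the time of the first jump of $Z$ longer than $1/n$. This jump has a density and is independent of the path before $T_n$. So for any $x$ the law of $X_{T_n}$ on $\{T_n<\zeta\}$ is absolutely continuous. By the strong Markov property, $\Pp^x(\zeta<\infty)\le\Pp^x(\zeta\le T_n)$, and this tends to $0$ because $T_n\downarrow0$.

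Solutions depend continuously on the initial point, and $Z$ has no fixed times of discontinuity. Hence $(s,x)\mapsto P_sf(x)$ is continuous. Let $X_0\sim\mu$. The bounded martingale $M_s=P_{t-s}f(X_s)$ is then c\`adl\`ag, with jumps $P_{t-s}f(X_s)-P_{t-s}f(X_{s-})$. By the compensation formula and stationarity,
\[
\|f\|_2^2-\|P_tf\|_2^2=\Ee(M_t-M_0)^2\ge\Ee\sum_{s\le t}(M_s-M_{s-})^2=2\int_0^t\EE(P_sf)\,ds.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:WPI}
Let $r\ge1$ and $G=\B_r\cup\{\rho\le\pi_r\}$, so that $\mu(G^c)=\Theta(r)$. Then
\[
\inf_{m\in\R}\int_G(f-m)^2\,d\mu\le CL^6r^\alpha\EE(f),\qquad f\in C_b(\R^d).
\]
\end{lemma}

\begin{proof}
If $|x|\le s$ and $|y|>ds$, then $|y-x|\le(1+1/d)|y|$. So the density of $\Pi$ at $y-x$ is at least $e^{-2}K(ds)^{-\alpha}\pi_{ds}(y)$. Therefore, for every $s>0$,
\begin{equation}\label{e:jump}
\int_{\B_s}\int(f(y)-f(x))^2\pi_{ds}(y)\,dy\,\mu(dx)\le C(ds)^\alpha\EE(f).
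\end{equation}
Let $r_j=d^jLr$ and $m=\int f\pi_{r_2}\,dy$. By Jensen's inequality and \eqref{e:jump} with $s=r_1$,
\[
\int_{\B_{r_1}}(f-m)^2\,d\mu\le Cr_2^\alpha\EE(f).
\]
Next, integrate $(f(y)-m)^2\le2(f(y)-f(x))^2+2(f(x)-m)^2$ against $\I_{\B_{r_0}}(x)\pi_{r_1}(y)\,dy\,\mu(dx)$. Using $\mu(\B_{r_0})\ge1/2$, \eqref{e:jump} with $s=r_0$ and the last display, we find that
\[
\int(f-m)^2\pi_{r_1}\,dy\le Cr_2^\alpha\EE(f).
\]
On $G\setminus\B_{r_1}$ we have $\rho\le\pi_r\le\pi_{r_1}$. Adding the two estimates and using $r_2^\alpha\le L^6r^\alpha$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Well-posedness and invariance were proved in Lemmas \ref{L:inv} and \ref{L:energy}.

(i) Let $T$ be the bounded self-adjoint operator on $L^2(\mu)$ with the quadratic form
\[
\mu(fTf)=(\Lambda r^\alpha)^{-1}\inf_{m\in\R}\int_G(f-m)^2\,d\mu .
\]
By Lemmas \ref{L:energy} and \ref{L:WPI} and the density of $C_b(\R^d)$ in $L^2(\mu)$,
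\begin{equation}\label{e:diss}
\|f\|_2^2-\|P_tf\|_2^2\ge2\int_0^t\mu(P_sf\cdot TP_sf)\,ds,\qquad f\in L^2(\mu).
\end{equation}
We claim that the adjoint semigroup $(P_t^*)$ also satisfies \eqref{e:diss}. Let $\mathscr A$ be the generator of the strongly continuous semigroup $(P_t)$ on $L^2(\mu)$. Differentiating \eqref{e:diss} at $t=0$ shows that $\mathscr A+T$ is dissipative. As a bounded perturbation of $\mathscr A$ it generates a semigroup, which is therefore contractive. The adjoint of that semigroup is contractive too, so its generator $\mathscr A^*+T$ is dissipative. This gives the claim on the domain of $\mathscr A^*$, and then on $L^2(\mu)$ by density.

If $0\le f\le1$, then taking for $m$ the mean of $f$ on $G$ gives $\Var_\mu(f)\le\Lambda r^\alpha\mu(fTf)+\Theta(r)$. Both $P_t$ and $P_t^*$ preserve the mean and the constraint $0\le f\le1$. Hence \eqref{e:diss}, applied between any two times, and Gronwall's lemma yield
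\begin{equation}\label{e:decay}
\Var_\mu(P_tf)\vee\Var_\mu(P_t^*f)\le\Theta(r)+\tfrac14e^{-2t/(\Lambda r^\alpha)} .
\end{equation}
Any $\mu_0\le2\mu$ has the form $2f\mu$ with $0\le f\le1$. For $0\le g\le1$,
\[
\mu_0(P_tg)-\mu(g)=2\Cov_\mu(P^*_{t/2}f,P_{t/2}g),
\]
and (i) follows from \eqref{e:decay} and the Cauchy--Schwarz inequality. If $\Theta(r)=0$, then \eqref{e:diss} gives directly $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\le e^{-t/(\Lambda r^\alpha)}$. This proves both upper bounds in \eqref{e:times}.

(ii) Let $1\le t\le r^\alpha/\Lambda$ and $R=r/(4^{1/\alpha}d)$. Since $r^\alpha\ge C_0L^9$, we have $R\ge2L$ if $C_0\ge4$. We use the notation of Subsection \ref{sub:stable}. By \eqref{e:Dynkin} and Proposition \ref{P:bump}, for $C_0$ large enough,
\begin{equation}\label{e:stuck}
\int_S\|P_t\varphi_y-\varphi_y\|_1\,dy\le\mu(S)/88 .
\end{equation}
Set $g=\int_S\varphi_y\,dy$ and $a=1/(8dL)$. If $\varphi_y(x)\ne0$, then $|x-y|\le s_y$ and $a|x|/(1+a)\le s_y\le a|x|/(1-a)$. Hence $0\le g\le((1+a)/(1-a))^d\le2$. By \eqref{e:mass}, $\mu(g)\ge\mu(S)/11$. On the other hand, $g$ vanishes on $\B_L$ and $\mu_0\le2\mu$, so \eqref{e:stuck} gives $\mu_0(P_tg)\le\mu(S)/44$. By Lemma \ref{L:S},
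\[
\|\mu_0P_t-\mu\|_{\TV}\ge\tfrac12\big(\mu(g)-\mu_0(P_tg)\big)\ge\mu(S)/44\ge\Theta(r)/44 .
\]
This is (ii). Taking $r=(\Lambda t)^{1/\alpha}$, we obtain the lower bound for $\tau(\varepsilon)$.

Finally, suppose in addition that $\Theta(r)>0$. Then $\mu(S)>0$, and by \eqref{e:stuck} there is $y\in S$ for which $\varphi=\varphi_y$ satisfies $\|P_t\varphi-\varphi\|_1\le\rho(y)/88$. By \eqref{e:mass}, $|\mu(\varphi(P_t\varphi-\varphi))|\le\mu(\varphi^2)/8$. As $\varphi$ vanishes on a set of measure at least $1/2$, $\Var_\mu(\varphi)\ge\mu(\varphi^2)/2$. Therefore $\Cov_\mu(P_t\varphi,\varphi)\ge\frac34\Var_\mu(\varphi)$, and $\|P_t-\mu\|_{L^2(\mu)\to L^2(\mu)}\ge3/4$. This gives the lower bound for $\tau_2$.
\end{proof}

We turn to the targets \eqref{Student}. Integration in polar coordinates gives
\begin{equation}\label{e:norm}
\rho(x)=\frac{a_d\mathrm v}{\omega}(1+\|x\|^2)^{-(d+\nu)/2},\qquad a_d=\frac{2\Gamma((d+\nu)/2)}{\Gamma(d/2)\Gamma(\nu/2)}\asymp d^{\nu/2}.
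\end{equation}
If $X\sim\mu$, then $\|X\|$ has density $a_ds^{d-1}(1+s^2)^{-(d+\nu)/2}$ on $(0,\infty)$. Thus, with constants depending only on $\nu$,
\begin{equation}\label{e:tail}
\Pp(\|X\|>s)\le C(\sqrt d/s)^\nu\quad(s>0),\qquad\Pp(s\le\|X\|\le2s)\ge c(\sqrt d/s)^\nu\quad(s\ge\sqrt d).
\end{equation}
Since $|x|\le\|x\|$ and $|\nabla V(x)|\le\kappa(d+\nu)/\jb x$, Assumption (A) holds with $L=C\kappa d$.

\begin{proof}[Proof of Theorem $\ref{anynoise}$]
Here the constants depend on $\alpha,\nu,\kappa$, and $\mu=\mu_P$. Let $\xi(x)=|Px|^2/|x|^2$, and define $\delta\in(0,1/8)$ by $\kappa^2/(1+\kappa^2)=1/2+4\delta$. For fixed $z\ne0$ and uniformly distributed $P$, $\xi(z)$ has the law of $U/(U+U')$ with $U,U'$ independent $\chi^2_{d/2}$ variables. With $s=2\delta/(1-4\delta^2)$, we obtain
\begin{equation}\label{e:cone}
\Pp(\xi(z)\ge1/2+\delta)\le\Ee\, e^{s(1/2-\delta)U-s(1/2+\delta)U'}=(1-4\delta^2)^{d/4}\le e^{-\delta^2d}.
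\end{equation}
Fix smooth functions $\psi_1,\psi_2:\R\to[0,1]$ with
\[
\I_{[2,4\kappa]}\le\psi_1\le\I_{[1,5\kappa]},\qquad\I_{[1/2+4\delta,\infty)}\le\psi_2\le\I_{[1/2+2\delta,\infty)} .
\]
For $R\ge\sqrt d$, put $p=(\sqrt d/R)^\nu$ and $g(x)=\psi_1(|x|/R)\psi_2(\xi(x))$. Then $|\nabla g|\le C/R$ and $\|\nabla^2g\|_{\rm op}\le C/R^2$.

We can write $X\sim\mu$ as $X=PX'+\kappa^{-1}(X'-PX')$, where $X'$ is rotationally invariant and $|X'|=\|X\|$. The event $\{|PX'|\ge|X'-PX'|\}$ has probability $1/2$, is independent of $|X'|$, and implies $\xi(X)\ge1/2+4\delta$. If also $2\kappa R\le|X'|\le4\kappa R$, then $g(X)=1$. By \eqref{e:tail}, $\mu(g=1)\ge c_1p$ for some $c_1\in(0,1)$. Choose $R$ so that $c_1p=4\varepsilon$. If the constant $c$ in the statement is small enough, then $R\ge\sqrt d$, $\mu(\B_R)\ge1/2$ and $p\ge e^{-\delta^2d/2}$.

Let $\sigma=R/(2L)$. By \eqref{e:cone} and Markov's inequality, with probability at least $1-e^{-\delta^2d/2}$,
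\begin{equation}\label{e:good}
\Pi\{z:|z|>\sigma,\ \xi(z)\ge1/2+\delta\}\le e^{-\delta^2d/2}h(\sigma)\le p\,h(\sigma).
\end{equation}
If $\Pi$ is rotationally invariant, the left hand side does not depend on $P$, so \eqref{e:good} holds for every $P$.

Assume \eqref{e:good}. Suppose that $|w|\le\delta R$ and that $x=w+sz\in\operatorname{supp}g$ for some $s\in[0,1]$. The sine of the angle between $x$ and $z$ is at most $|w|/|x|\le\delta$, and this sine bounds $|\xi(x)-\xi(z)|$. Hence $\xi(z)\ge1/2+\delta$. By \eqref{e:var}, \eqref{e:tail} and \eqref{e:good},
\[
I_\sigma(g)\le Ch(\sigma)\big(\mu(|w|>\delta R)+p\big)\le Cp\,h(\sigma).
\]
Since $g$ vanishes on $\B_R$ and $h(\sigma)\le4L^2h(R)$, Lemma \ref{L:flux} gives $\|\LL g\|_1\le CAd^2R^{-\alpha}\varepsilon$. Let $\mu_0=\mu(\,\cdot\,|\,\B_R)$. If $t\le cR^\alpha/(Ad^2)$, then \eqref{e:Dynkin} yields $\mu_0(P_tg)\le2\varepsilon$, whereas $\mu(g)\ge4\varepsilon$. Thus $D(t)>\varepsilon$. As $R^\alpha\ge c\varepsilon^{-\alpha/\nu}$, the theorem follows.
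\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
(i) By \eqref{e:norm}, $\omega|x|^d\rho(x)\le C\mathrm v(\sqrt d/|x|)^\nu$. Let $r=C'\sqrt d\,\mathrm v^{1/\nu}$ with $C'$ large. For $|x|>r$, this bound is at most $\alpha(r/|x|)^\nu\le\alpha(r/|x|)^\alpha$, so $\Theta(r)=0$. Conversely, on a ray where $\|x\|=|x|$ we have $\omega|x|^d\rho(x)\ge c\mathrm v(\sqrt d/|x|)^\nu$ for $|x|\ge\sqrt d$. Let $r=c'\sqrt d\,\mathrm v^{1/\nu}$ with $c'$ small. If $r\ge\sqrt d$, then $\rho>\pi_r$ on a non-empty open subset of $\{|x|>r\}$, so $r(0)\ge r$. Otherwise $\mathrm v\le C$. In both cases
\[
c\,\mathrm v^{1/\nu}\le r(0)\le C\sqrt d\,\mathrm v^{1/\nu},
\]
and we conclude by \eqref{e:times}.

(ii) The lower bound is Theorem \ref{anynoise} with $A\le Cd$. By \eqref{e:tail}, $r(\varepsilon/4)\le C\sqrt d\,\varepsilon^{-1/\nu}$. Since $\log(2/\varepsilon)\le Cd$, the upper bound follows from \eqref{e:times}.
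\end{proof}

\begin{remark}\label{proximal}
We record two consequences for the setting of \cite{HMBE}.

(1) Let $C_{\rm F}$ be the best constant in the fractional Poincar\'e inequality $\Var_\mu(f)\le C_{\rm F}\EE(f)$ on $C_b(\R^d)$. Lemmas \ref{L:energy} and \ref{L:WPI} give $\tau_2\le1\vee C_{\rm F}\le\Lambda r(0)^\alpha$. Hence $1\vee C_{\rm F}$ also satisfies the bounds of Corollary \ref{cor}(i).

(2) One step of the stable proximal sampler with step size $\eta$ moves from $X$ to $X+Z_\eta$, and then resamples $X$ from its stationary conditional law given $X+Z_\eta$. Its kernel $Q$ is a positive self-adjoint contraction on $L^2(\mu)$, so $1-Q^n\le n(1-Q)$. Take $\mu=\mu_P$ and $g,R,p,\mu_0$ as in the proof of Theorem \ref{anynoise}. Separating the jumps longer than $R$ shows that $\Ee(1\wedge|Z_\eta|^2/R^2)\le\eta h(R)$. The direction of $Z_\eta$ is uniform and independent of $|Z_\eta|$. So the same distinction between $|X|\le\delta R$ and $|X|>\delta R$ gives, for $X\sim\mu$,
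\[
\mu(g(1-Q)g)=\Ee\Var\big(g(X)\,|\,X+Z_\eta\big)\le\Ee\big(g(X)-g(X+Z_\eta)\big)^2\le C\eta\,h(R)\,p .
\]
Because $g$ vanishes on $\B_R$, we have $\mu_0(Q^ng^2)\le4\mu(g(1-Q^n)g)\le Cn\eta\,\varepsilon^{1+\alpha/\nu}$, while $\mu(g^2)\ge4\varepsilon$. Hence, for $e^{-cd}\le\varepsilon\le c$, accuracy $\varepsilon$ requires $n\ge c\,\varepsilon^{-\alpha/\nu}/\eta$ steps.
\end{remark}

\begin{proof}[Proof of Theorem $\ref{query}$]
Let $\mu_0$ have the density $\rho_0(x)=(d/\omega)\jb x^{-d-2}$, and let $\chi$ be as in the proof of Lemma \ref{L:inv}. For $|a|=1$, define
\[
e^{-V_a(x)}=\tfrac12\rho_0(x)\exp\big(m\chi(4(x-a))\big),
\]
where $m>0$ is chosen to make this the density of a probability measure $\mu_a$. By symmetry, $m$ does not depend on $a$. Since $\mu_0(\B(a,1/4))\ge4^{-d}3^{-(d+2)/2}$, we have $m\le Cd$. Clearly $\mu_0\le2\mu_a$, with equality outside $\B(a,1/2)$, so $\mu_a(\B(a,1/2))\ge1/2$. Therefore (A) holds with $L=Cd$. For $|x|>2$ we have $\omega|x|^de^{-V_a(x)}\le d/|x|^2$, so $\Theta(r)=0$ for $r=2\vee\sqrt{d/\alpha}$. By Theorem \ref{main}(i), $\|\mu_0P_t-\mu_a\|_{\TV}\le1/8$ for $t\ge Cd^{10}$. Thus, for every $a$, the output of the algorithm lies in $\B(a,1/2)$ with probability at least $1/4$.

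Now let $a$ be uniform on the sphere. Run the algorithm, with the same internal randomness, on the potential $-\log(\rho_0/2)$, stopping it after $N$ queries if necessary. The queries and the output are at most $N+1$ points which are independent of $a$. If none of them belongs to $\B(a,1/2)$, then the run on $V_a$ is identical, and its output is not in $\B(a,1/2)$. For fixed $x$, the set $\{a:|a|=1,\ |a-x|\le1/2\}$ lies in a spherical cap of angular radius $\pi/6$. The area of this cap is at most that of a hemisphere of radius $1/2$, namely $2^{-d}\omega$. Hence $(N+1)2^{-d}\ge1/4$.
\end{proof}

\section{Convergence of the SDE with the dipole drift}\label{section4}

In this section Assumption (B) is in force, and $C$ depends only on $\theta$. We abbreviate $r=\jb x$ and write \eqref{dipole} as
\[
u=\beta x+r\gamma e_1,\qquad\beta=x_1/r-r\partial_1V,\qquad\gamma=x\cdot\nabla V-d+r^{-2}.
\]
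By (B), $|\beta|\le2L$, $-2L\le\gamma\le L$, and $\gamma\ge\theta$ for $|x|\ge L$. The gradients of $\beta$ and $\gamma$ are $O(L/r)$, so the drift of \eqref{BSDE} has Lipschitz constant $O(L)$. Differentiation shows that
\[
\rho u_i=\sum_{j=1}^d\partial_j\big(\rho\,r\,(x_i\delta_{j1}-x_j\delta_{i1})\big),
\]
and the antisymmetry in $i,j$ gives $\operatorname{div}(\rho u)=0$. Let
\[
\LL_\pm=\Delta-\nabla V\cdot\nabla\pm(8L)^{-1}u\cdot\nabla .
\]
The last condition in (B) implies $\rho(sx)\le s^{-d-\theta}\rho(x)$ for $|x|\ge L$ and $s\ge1$. Hence
\begin{equation}\label{e:Btail}
\mu(|x|>sL)\le s^{-\theta},\qquad s\ge1 .
\end{equation}
The main step is to construct a Lyapunov function adapted to the flow of $u$.

\begin{lemma}\label{L:Lyap}
There is a smooth function $W\ge1$, with $W(x)\to\infty$ as $|x|\to\infty$ and $\mu(W)\le L$, such that $|\nabla W|/W$ and $|\LL_+W|/W$ are bounded, and
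\begin{equation}\label{e:Lyap}
\LL_+W\le-\lambda W+A_0\I_{\B_{R_0}},\qquad\lambda=\frac{\theta^2}{128L^2},\quad R_0=\frac{8L^{3/2}}{\sqrt\theta},\quad A_0=CL^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
N=r+x_1,\qquad\Psi=\frac{V-V(0)-\log r}{d-1},\qquad U=\Psi-\log N,\qquad q=\frac{\theta}{8L},\qquad W=(4L)^{\theta/8}e^{qU}.
\]
Since $N(r-x_1)\ge1$, we have $1/(2r)\le N\le2r$. Also $|V-V(0)|\le L\log(2r)$, so that
\[
|\Psi|+\log(2r)\le L\log(2r).
\]
In particular $W\le(8Lr)^{\theta/8}$, and \eqref{e:Btail} gives $\mu(W)\le\frac87(16L^2)^{1/8}\le L$. Moreover,
\[
U\ge\Psi-\log(2r)=\frac{V-V(0)-d\log r}{d-1}-\log2 .
\]
The right hand side is at least $-L\log(4L)$ on $\B_L$. Outside $\B_L$, its radial derivative is at least $\theta/((d-1)|x|)$. Therefore $W\ge1$ and $W(x)\to\infty$.

We next compute the derivative of $U$ along $u$. Using $x\cdot\nabla V=\gamma+d-r^{-2}$ and $r\partial_1V=x_1/r-\beta$, we get
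\[
u\cdot\nabla V=\beta(d-r^{-2})+\gamma x_1/r,\qquad u\cdot\nabla\log r=\beta(1-r^{-2})+\gamma x_1/r .
\]
Hence $u\cdot\nabla\Psi=\beta$. As $\nabla N=x/r+e_1$, we have $u\cdot\nabla N=\beta(N-1/r)+\gamma N$. Consequently,
\begin{equation}\label{e:uU}
\frac{u\cdot\nabla U}{8L}=\frac1{8L}\Big(-\gamma+\frac{\beta}{rN}\Big)\le-\frac{\gamma}{8L}+\frac1{4rN}.
\end{equation}
The error term $1/(4rN)$ does not decay along the negative $x_1$-axis. It is absorbed by the Laplacian. Indeed, $|\nabla N|^2=2N/r-r^{-2}$ and $\Delta N=(d-1)/r+r^{-3}$, so that
\[
|\nabla\log N|^2\le\frac2{rN},\qquad\frac{d}{rN}\ge\Delta\log N\ge\frac{d-3}{rN}\ge\frac1{rN},
\]
where we used $d\ge4$. By (B), $|\nabla\Psi|\le L/r$ and $|\Delta\Psi|\le2L/r^2$. Since $q\le1/8$, it follows that
\begin{align*}
\Delta U&\le\frac{2L}{r^2}-\frac1{rN},\\
q|\nabla U|^2&\le\frac{L^2}{4r^2}+\frac1{2rN},\\
-\nabla V\cdot\nabla U&\le\frac{L^2}{r^2}+\frac Lr\sqrt{\frac2{rN}}\le\frac{3L^2}{r^2}+\frac1{4rN}.
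\end{align*}
When we add these three estimates to \eqref{e:uU}, the terms in $1/(rN)$ cancel. As $L\ge4$, we obtain
\[
\frac{\LL_+W}{qW}=\Delta U+q|\nabla U|^2-\nabla V\cdot\nabla U+\frac{u\cdot\nabla U}{8L}\le-\frac{\gamma}{8L}+\frac{4L^2}{r^2}.
\]
For $|x|\ge R_0$ the right hand side is at most $-\theta/(16L)$, so $\LL_+W\le-\lambda W$. On $\B_{R_0}$ we have $\LL_+W+\lambda W\le LW\le CL^2$. Finally, the formulas above and $rN\ge1/2$ show that $|\nabla W|/W$ and $|\LL_+W|/W$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Brownian}$]
Let $(Q_t^\pm)$ be the diffusion semigroups generated by $\LL_\pm$. The drifts are smooth and globally Lipschitz continuous. Hence both semigroups are conservative, and for $f\in C_c^\infty(\R^d)$ the functions $Q^\pm_tf$ are smooth bounded solutions of the Kolmogorov equations, whose gradients are bounded locally uniformly in $t$.

The integrations by parts below are justified by inserting the cut-off $g_n=\chi(\cdot/n)$, where $\chi$ is smooth and $\I_{\B_1}\le\chi\le\I_{\B_2}$. Indeed, $\nabla g_n$, $u\cdot\nabla g_n$ and $\LL_\pm g_n$ are bounded uniformly in $n$ and vanish on $\B_n$, so the error terms are $O(\int_{\{|x|\ge n\}}W\,d\mu)$ and tend to zero. In particular, for $f,g\in C_c^\infty(\R^d)$ the identity $\operatorname{div}(\rho u)=0$ shows that $s\mapsto\mu(Q_s^+g\cdot Q^-_{t-s}f)$ is constant. Thus $Q_t^+$ and $Q_t^-$ are adjoint in $L^2(\mu)$. It follows that $\mu$ is invariant for both, and that $Y_t\sim(Q_t^-f)\mu$ if $Y_0\sim f\mu$.

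The diffusion $Y$ is elliptic, so it has a positive continuous transition density, and compact sets are petite for its skeleton chains. Together with \eqref{e:Lyap} and $W\to\infty$, this gives exponential ergodicity from every initial point by \cite[Theorem 6.1]{MT}.

We now prove the quantitative bound. Let $f\in C_c^\infty(\R^d)$ with $0\le f\le M$, and $f_t=Q_t^-f-\mu(f)$. Since $\partial_tf_t^2=\LL_-(f_t^2)-2|\nabla f_t|^2$, we have
\begin{equation}\label{e:two}
\frac d{dt}\mu(f_t^2)=-2\mu(|\nabla f_t|^2),\qquad\frac d{dt}\mu(f_t^2W)\le-\lambda\mu(f_t^2W)+A_0\int_{\B_{R_0}}f_t^2\,d\mu .
\end{equation}
By \eqref{e:Btail}, there is $R_1\in[R_0,CL^{1+4/\theta}]$, depending only on $L$ and $\theta$, with $\mu(\B_{R_1}^c)\le\lambda/(4A_0)\le1/2$. We apply the Poincar\'e inequality on $\B_{R_1}$. Because $\mu(f_t)=0$ and $W\ge1$,
\[
\int_{\B_{R_1}}f_t^2\,d\mu\le C_{\rm P}\,\mu(|\nabla f_t|^2)+2\Big(\int_{\B_{R_1}^c}f_t\,d\mu\Big)^2\le C_{\rm P}\,\mu(|\nabla f_t|^2)+\frac{\lambda}{2A_0}\,\mu(f_t^2W).
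\]
Let $A_1=A_0C_{\rm P}/2$ and $\Phi(t)=\mu(f_t^2(W+A_1))$. By \eqref{e:two},
\[
\Phi'(t)\le-\frac\lambda2\,\mu(f_t^2W)\le-\frac{\lambda}{2(1+A_1)}\,\Phi(t).
\]
Since $\Phi(t)\ge(1+A_1)\mu(f_t^2)$ and $\Phi(0)\le(1+A_1)M^2L$, we conclude that
\[
\mu(f_t^2)\le M^2L\exp\Big(-\frac{\lambda t}{2+A_0C_{\rm P}}\Big).
\]
By approximation in $L^2(\mu)$, this holds for every measurable $f$ with $0\le f\le M$. The asserted estimate follows from $\|\mathrm{Law}(Y_t)-\mu\|_{\TV}\le\mu(f_t^2)^{1/2}$.

The constant $C_{\rm P}$ is finite because $\rho$ is continuous and positive. By \cite{CDV}, a probability measure on a convex body of diameter $D$, with a density whose power $-1/(d-1)$ is convex, has Cheeger constant at least $1/D$. If $\rho^{-1/(d-1)}$ is convex, Cheeger's inequality therefore gives $C_{\rm P}\le4(2R_1)^2$.

Finally, consider $\mu_P$. The function $\rho^{-1/(d-1)}$ is proportional to a power, with exponent larger than one, of the convex function $(1+\|x\|^2)^{1/2}$, and so it is convex. Also
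\[
x\cdot\nabla V(x)=(d+\nu)\frac{\|x\|^2}{1+\|x\|^2},\qquad|\nabla V(x)|\le\frac{\kappa(d+\nu)}{\jb x},\qquad\|\nabla^2V(x)\|_{\rm op}\le\frac{2\kappa^2(d+\nu)}{\jb x^2}.
\]
Thus (B) holds with $\theta=1\wedge(\nu/2)$ and $L=C(\nu,\kappa)d$. The mixing time is then at most $CL^{6+8/\theta}\log(2L/\varepsilon)$, which proves the last assertion.
\end{proof}

\end{document}
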